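# Toward Cascade-Independent LHC Limits on Natural Supersymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

General statements about LHC coverage of the gluino have so far been inferred from a few simulated decay chains. We prove a lower bound on the rate of gluino pair events with a large scalar $p_T$ sum. It holds for every cascade and every mixture of cascades, and depends on the decay through only two rest-frame moments. We combine it with Run 2 same-sign dilepton data and an estimated selection efficiency. For a natural spectrum whose higgsinos decay to hard jets, by any mechanism, the resulting gluino limit is 1.55 TeV, or 1.35 TeV if the efficiency is halved. Visible decays containing a prompt lepton are excluded to 2.1 TeV. These limits strengthen the general 1 TeV rule of Evans, Kats, Shih and Strassler for such signatures. They do not exceed the best limits on individual benchmarks, and they do not cover all-hadronic decays.

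## 1 Introduction

A natural supersymmetric spectrum contains a gluino that the LHC should produce in quantity, but naturalness says little about how its cascade ends. Evans, Kats, Shih and Strassler (EKSS) [1] argued that the ending hardly matters. They concluded that almost any natural gluino below about 1 TeV was excluded if its decays gave missing momentum (MET), top quarks or many hard objects. Their evidence was a set of simulated models, and they listed mixed decay modes and more elaborate cascades among the possible loopholes.

Later work has reached higher masses, again model by model. Buckley et al. [2] used early 13 TeV data for three fates of the higgsino: stability, decay to three quarks, and one hidden-valley chain. Dreiner et al. [3] classified the signatures of the $R$-parity violating (RPV) MSSM. ATLAS now excludes a top-rich benchmark to 1.8 TeV for any strength of its RPV coupling [4], and two all-hadronic benchmarks to as much as 1.8 and 2.34 TeV [5]. CMS excludes $\tilde g\to tbs$ to 1.89 TeV [6]. Generalizing from examples is risky, however. Fan et al. [7] found stealth models in which gluinos well below 1 TeV survived Run 1.

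We therefore ask: *what limit can be derived without knowing the cascade?*

A useful scenario to keep in mind is a Majorana gluino that decays through third-generation squarks to $t\bar t\tilde H^0$ and $tb\tilde H^\pm$ at equal rates. We call this the *natural mixture*. The higgsino may then turn into jets through RPV, a stealth sector or a hidden valley of any complexity. Our main conclusion is the following.

> *Consider the decays in the natural mixture that contain one leptonic $W$. If hard quarks and gluons carry on average at least 75% of the gluino mass, with a relative spread of at most 16%, the gluino is excluded up to 1.55 TeV. The cascade that produces those partons is arbitrary.*

The pair cross section at this mass is 33 times smaller than at 1 TeV. The kinematic part of the statement is a theorem. The mass value also uses a selection efficiency, which we estimate and do not prove. We know of no earlier limit derived for all cascades in such a class.

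Several ingredients have precedents. Same-sign leptons are a classic signal of Majorana gluinos [8] and have been applied to natural RPV spectra [9]. Simulations have long shown that scalar $p_T$ sums track the parent mass [10]. Isotropy of the decay has been used to obtain exact results on energy spectra [11]. The new element here is an inequality that is uniform over decays.

Section 2 gives the assumptions and the theorem, which is proved in section 3 and applied in section 4. Section 5 lists the loopholes and section 6 concludes. The appendices contain elementary estimates and numerical inputs. No simulation is used.

## 2 The Structure of the Argument

Let $M$ be the gluino mass and $\sigma(M)$ the total pair cross section. We make two assumptions that are common in simplified-model studies.

- **Production** has leading-order $2\to2$ kinematics, with first-generation squarks decoupled and all scales set to the transverse mass $m_T$. For numerical work we normalize $\sigma$ to its NNLO$_{\rm approx}$+NNLL value [12].
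- **Decays** are prompt, independent and spin-averaged, so each has a uniformly random orientation in its rest frame.

Select any rotation-invariant set of decays, for example those with one leptonic $W$. In each decay, mark some massless final particles as *counted*, again by a rotation-invariant rule. These might be the quarks and gluons with rest-frame energy above 100 GeV.

Let $xM$ be the total rest-frame energy of the counted particles. Write $\bar x$ for the mean of $x$ over the selected decays and $\delta\,\bar x$ for its standard deviation. Let $S$ be the laboratory scalar $p_T$ sum of the counted particles from both gluinos. Finally, let $\sigma(S>H)$ be the cross section for $S$ to exceed $H$ when both gluinos are forced to decay within the selected set.

For a transverse mass $\mu\ge M$, define
$$
b=1-\frac{M^2}{\mu^2},\qquad \nu=\mu\Big(1+\frac b4\Big),\qquad \nu_*=\frac{2H}{\pi\bar x},
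$$
$$
w^2=\frac{8}{\pi^2}\max\Big\{0.05+\tfrac23\delta^2,\;\;0.008+0.309\,(\bar x^{-1}-1)^2+\tfrac89\delta^2\Big\},
\tag{1}
$$
and
$$
p(\nu)=\frac{(1-\nu_*/\nu)^2}{(1-\nu_*/\nu)^2+w^2}\quad\text{for }\nu>\nu_*,\qquad p(\nu)=0\ \text{ otherwise}.
$$

**Theorem.** *Take any grid $M=\mu_0<\mu_1<\dots<\mu_n$. Let $b_i$, $\nu_i$ and $p_i=p(\nu_i)$ be the corresponding values, with $p_{-1}=0$. Then every distribution of decays with moments $\bar x,\delta$ satisfies*
$$
\sigma(S>H)\;\ge\;\sigma_{\min}\equiv\sum_{i=0}^n\Big(1-\frac{b_i}{2}\Big)\,\sigma(\mu_i)\,(p_i-p_{i-1}).
\tag{2}
$$
*If $-d\ln\sigma/d\ln\mu\ge5$ for $0.8M\le\mu\le\mu_n$, the same number $\sigma_{\min}$ is also a lower bound for every lighter gluino with these moments.*

The slope exceeds 7 throughout the range we use, so the last condition holds. The multiplicity, the intermediate masses, the matrix elements and the mixture of modes enter (2) only through $\bar x$ and $\delta$. Parton distributions enter only through the published total cross section.

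## 3 A Floor on the Scalar $p_T$ Spectrum

### 3.1 Production

Boosted light gluinos are produced at nearly the same rate as heavier gluinos of the same transverse mass.

**Lemma 1.** *For $\mu\ge M$, the cross section for $m_T\ge\mu$ is at least $(1-b/2)\,\sigma(\mu)$.*

*Proof.* Use $m_T^2$ and the rapidities $y_1,y_2$ as phase-space variables. The momentum fractions $m_T(e^{\pm y_1}+e^{\pm y_2})/\sqrt s$ then do not depend on $M$. With $c=\cosh(y_1-y_2)$ and $r=M^2/m_T^2$, the Born cross sections [13] take the form
$$
\frac{d\sigma}{dm_T^2\,dy_1\,dy_2}=F_{q\bar q}\,[c+r]+F_{gg}\,[c+2r(1-r)] ,
$$
where the $F$'s are nonnegative and independent of $M$. The brackets are the same as in heavy-quark production.

At a point with $m_T\ge\mu$, compare with a gluino of mass $\mu$. It has $r'=\mu^2/m_T^2\le1$, and $r=\lambda r'$ with $\lambda=M^2/\mu^2$. Note that $2r(1-r)\ge2\lambda r'(1-r')$. In either channel, the ratio of the two brackets is therefore at least $(c+\lambda z)/(c+z)$ for some $z\in[0,1]$. Since $c\ge1$, this is at least $(1+\lambda)/2=1-b/2$.

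The region $m_T\ge\mu$ is the entire phase space of the heavier gluino, so integrating over it gives the claim. ∎

### 3.2 Decay

Longitudinal boosts preserve every $p_T$. We may therefore let a gluino move along a transverse axis, labelled 1, with $\gamma=\cosh\xi=\mu/M$ and $u=\sinh\xi$. Its squared velocity is $b$. A massless daughter with rest-frame energy $E$ and direction $\mathbf n$ has $p_T=Ef(\mathbf n)$, where
$$
f(\mathbf n)=\sqrt{(\gamma n_1+u)^2+n_2^2}.
$$
This gluino contributes $S_1=\sum_jE_jf(R\mathbf n_j)$ to $S$, where $R$ is a uniformly random rotation. Angle brackets will denote averages over the sphere.

**Lemma 2.** *For every decay configuration, the mean of $S_1$ over $R$ is $x\mu\,g(b)$, where*
$$
g(b)=\frac\pi4\sum_{k\ge0}\binom{1/2}{k}^2b^k\;\ge\;\frac\pi4\Big(1+\frac b4\Big).
\tag{3}
$$

*Proof.* Each $R\mathbf n_j$ is uniform on the sphere, so the mean is $xM\langle f\rangle$.

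A plane vector obeys $|\mathbf v|=\frac14\int_0^{2\pi}|\mathbf e_\phi\cdot\mathbf v|\,d\phi$, with $\mathbf e_\phi=(\cos\phi,\sin\phi)$. For $\mathbf v=(\gamma n_1+u,n_2)$, the projection $\mathbf e_\phi\cdot\mathbf v$ is uniform on an interval with center $u\cos\phi$ and half-width
$$
A=\sqrt{1+u^2\cos^2\phi}=\gamma\sqrt{1-b\sin^2\phi}.
$$
Its mean absolute value is $(A^2+u^2\cos^2\phi)/(2A)=A-1/(2A)$. Integrating over $\phi$ gives
$$
\langle f\rangle=\gamma\,\big[\mathsf E(b)-\tfrac12(1-b)\,\mathsf K(b)\big],
$$
where $\mathsf E$ and $\mathsf K$ are the complete elliptic integrals with parameter $b$. The bracket is $g(b)$, and (3) is its standard Gauss–Kummer expansion. ∎

**Lemma 3.** *Let $h=g+2(1-b)g'$ and $\rho=\frac23(1+b)-g^2-\frac13bh^2$. The variance of $S_1$ over both orientations and decay configurations obeys*
$$
{\rm Var}\,S_1\le\mu^2\bar x^2\Big[\rho+\tfrac13bh^2(\bar x^{-1}-1)^2+\tfrac23(1+b)\,\delta^2\Big].
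\tag{4}
$$

*Proof.* Write $f=\gamma g+a\,n_1+f_\perp$, with $f_\perp$ orthogonal to $1$ and $n_1$ on the sphere. Thus $a=3\langle n_1f\rangle$.

An extra boost $d\xi$ multiplies a daughter's energy by $1+n_1d\xi$ and shifts $n_1$ by $(1-n_1^2)\,d\xi$, at fixed azimuth about the boost axis. Hence
$$
\partial_\xi f=n_1f+(1-n_1^2)\,\partial f/\partial n_1 .
$$
Averaging and integrating by parts gives $\partial_\xi\langle f\rangle=3\langle n_1f\rangle$. Therefore $a=\partial_\xi(\gamma g)=uh$. Direct integration gives $\langle f^2\rangle=\frac23\gamma^2(1+b)$, and so $\langle f_\perp^2\rangle=\gamma^2\rho$.

Now fix a configuration and let $\mathbf P=\sum_jE_j\mathbf n_j$. Then
$$
S_1-x\mu g=uh\,(R\mathbf P)_1+\sum_jE_jf_\perp(R\mathbf n_j).
$$
The two terms on the right are uncorrelated. Indeed, given $R\mathbf n_j=\mathbf n$, the mean of $R\mathbf P$ is $(\mathbf P\cdot\mathbf n_j)\,\mathbf n$, and $\langle n_1f_\perp\rangle=0$.

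The uncounted particles have momentum $-\mathbf P$ and energy $(1-x)M$, so $|\mathbf P|\le(1-x)M$. The first term thus has mean square at most $\frac13\mu^2bh^2(1-x)^2$. By the triangle inequality in $L^2$, the second has mean square at most $(\sum_jE_j)^2\langle f_\perp^2\rangle=\mu^2x^2\rho$. This holds however the daughters are correlated.

Finally, average over configurations and add the variance $\mu^2g^2\delta^2\bar x^2$ of the conditional mean. The coefficients of $\mu^2\delta^2\bar x^2$ sum to $\rho+\frac13bh^2+g^2=\frac23(1+b)$, which gives (4). ∎

A two-body decay at rest with $x=1$ saturates (4).

### 3.3 Proof of the theorem

Fix $m_T=\mu$. By Lemma 2, the mean of $S$ is at least $\bar S=\frac\pi2\bar x\nu$.

Appendix A shows that $h^2/3\le0.463$ and $\rho\le0.05-0.038\,b$. The bracket in (4) is therefore at most the linear function
$$
L(b)=0.05-0.038\,b+0.463\,(\bar x^{-1}-1)^2\,b+\tfrac23(1+b)\,\delta^2 .
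$$
The ratio $L(b)/(1+b/2)$ is monotonic on $[0,1]$, and its endpoint values are bounded by the two entries in (1). Hence $L(b)\le\frac{\pi^2}8w^2(1+b/4)^2$. The two decays are independent, so ${\rm Var}\,S\le w^2\bar S^2$.

Cantelli's inequality states that a variable with variance $v$ and mean $H+d$, where $d>0$, exceeds $H$ with probability at least $d^2/(d^2+v)$. It follows that
$$
{\rm Prob}(S>H\mid m_T=\mu)\ge p(\nu).
$$
Both $\nu(\mu)$ and $p(\nu)$ are nondecreasing, so this probability is at least $\sum_i(p_i-p_{i-1})\,\mathbf 1[\nu\ge\nu_i]$. Integrating over production with Lemma 1 gives (2).

For a lighter gluino, keep the thresholds $\nu_i$ fixed. The mass equals $\nu_i\sqrt{1-b}/(1+b/4)$, so lowering it raises the value of $b$ at each threshold. Lemma 1 bounds the rate above that threshold by
$$
T(b)=\Big(1-\frac b2\Big)\,\sigma\Big(\frac{\nu_i}{1+b/4}\Big).
$$
The slope condition gives $d\ln T/db\ge-1/(2-b)+5/(4+b)\ge0$. No term of (2) decreases, which proves the second claim. ∎

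## 4 Constraining Tops and Leptons

### 4.1 Relevant searches

The theorem is useful for regions whose main kinematic requirement is a scalar sum. Table 1 lists three, all of which require a same-sign lepton pair. The CMS regions demand exactly two leptons, each with $p_T>25$ GeV.

| Region | Further requirements | Observed (expected) | 95% CL limit |
|---|---|---|---|
| CMS-A: HH SR59+SR62 [14] | $H_T>1.6$ TeV, ≥5 jets, MET 50–300 GeV | 2 (3.6) | 4.3 events |
| CMS-B: ISR2 [14] | $H_T\ge1.1$ TeV, ≥2 $b$ tags, MET > 50 GeV | 14 (11.0) | 11.33 events |
| ATLAS: Rpv2L [15] | $m_{\rm eff}>2.6$ TeV, ≥6 jets | 5 (5.5) | 0.05 fb |

*Table 1. The regions used, with 137 fb$^{-1}$ (CMS) and 139 fb$^{-1}$ (ATLAS) at 13 TeV. The CMS-A limit is computed in appendix B.*

Let $q$ be the branching fraction into the selected one-lepton decays. A Majorana gluino gives either lepton charge equally often, so the same-sign fraction of pairs is $B=q^2/2$. We write the visible cross section from these events as
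$$
\sigma_{\rm vis}=B\,\epsilon\;\sigma(S>H)\;\ge\;B\,\epsilon\,\sigma_{\min}.
\tag{5}
$$
The equality defines $\epsilon$. It contains the lepton efficiencies, the remaining cuts, and the difference between $S$ and the reconstructed sum. Appendix B estimates $\epsilon\approx0.2$ for top decays in CMS-A, and the same in CMS-B when there are four $b$ quarks.

### 4.2 Scenarios with tops

We select decays in which one $W$ gives $e\nu$ or $\mu\nu$ (branching fraction 0.217) and any second $W$ is hadronic (0.674). Then $q=0.217$ for one top per gluino, $0.293$ for two, and $0.255$ for the natural mixture. Discarding all other events is conservative.

Since $H_T$ includes only jets, the leptonic $W$ is uncounted. Its energy in the gluino frame is
$$
E_W=E_t\,(0.609+0.391\,\beta_t\cos\theta),
$$
where $\cos\theta$ has density $\frac12(1+\kappa\cos\theta)$ and $|\kappa|<0.4$ for any top polarization. The ratio $E_W/E_t$ therefore has mean at most 0.66 and standard deviation at most 0.23. This suggests two classes of models.

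- **Class I:** $\bar x\ge0.75$ and $w\le0.234$, for which $\delta\le0.16$ is sufficient. Flat three-body phase space with light daughters gives $\bar x\ge0.78$ and $\delta\le0.15$ when the remainder of the decay is counted. An on-shell chain is similar. For gluino, stop and higgsino masses of 1550, 900 and 200 GeV, both tops have mean energy near $0.33M$ and spread below $0.09M$.
- **Class II:** $\bar x\ge0.66$ and $w\le0.312$, for which $\delta\le0.18$ is sufficient. This admits tops at the kinematic limit $E_t\approx0.51M$. For typical tops, it instead allows about 12% of the gluino mass to be lost to soft or invisible particles.

As a worked example, take class I with $H=1600$ GeV and $M=1550$ GeV, so that $\nu_*=1358$ GeV:

| $\mu_i$ (GeV) | 1550 | 1600 | 1650 | 1700 | 1750 | 1800 | 1900 | 2000 |
|---|---|---|---|---|---|---|---|---|
| $\nu_i$ (GeV) | 1550 | 1625 | 1698 | 1772 | 1844 | 1916 | 2059 | 2200 |
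| $p_i$ | 0.218 | 0.329 | 0.423 | 0.498 | 0.559 | 0.607 | 0.679 | 0.727 |
| $(1-b_i/2)\,\sigma(\mu_i)$ (fb) | 11.8 | 8.60 | 6.31 | 4.64 | 3.44 | 2.55 | 1.42 | 0.81 |
| Term in (2) (fb) | 2.57 | 0.95 | 0.59 | 0.35 | 0.21 | 0.12 | 0.10 | 0.04 |

The sum is $\sigma_{\min}=4.9$ fb. Excluding the natural mixture requires $4.3/(137\times0.0325\times0.2)=4.8$ fb, so this mass is at the edge of the exclusion. Table 2 collects the other cases.

| Decays | Class | Region | $B$ | $\epsilon$ | Required (fb) | $\sigma_{\min}$ at limit (fb) | Limit (TeV) |
|---|---|---|---|---|---|---|---|
| One top | I | CMS-A | 0.0235 | 0.2 | 6.7 | 6.8 | **1.40** |
| Natural mixture | I | CMS-A | 0.0325 | 0.2 | 4.8 | 4.9 | **1.55** |
| Two tops | I | CMS-A | 0.0428 | 0.2 | 3.7 | 4.1 | **1.60** |
| Natural mixture | II | CMS-B | 0.0325 | 0.2 | 12.7 | 14.1 | **1.40** |
| Natural mixture | I | CMS-B | 0.0325 | 0.1 | 25.4 | 27 | **1.35** |
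| Prompt lepton | $x=1$ | ATLAS | 0.5 | 0.3 | 0.33 | 0.37 | **2.10** |
| Prompt lepton | $x=1$ | ATLAS | 0.5 | 0.15 | 0.67 | 0.8 | **1.90** |

*Table 2. Gluino mass limits. Each row applies to every cascade in its class whose efficiency is at least the value shown. The sums use 50 GeV steps up to 2.0 TeV (2.4 TeV in the last two rows).*

Following EKSS, we call a limit robust if it survives halving the signal. The fifth row gives a robust limit of 1.35 TeV on the natural mixture, without using CMS-A.

A worst-case limit should lie below the dedicated limit on any member of its class. The ATLAS same-sign limit for $\tilde g\to t\tilde t^*$ with a two-quark stop decay is 1.6 TeV [15]. Our one-top value is 1.40 TeV, so allowing an arbitrary cascade costs roughly 200 GeV.

### 4.3 Scenarios with prompt leptons

Suppose each gluino decays without invisible particles to one hard electron or muon and at least three jets, as can happen with lepton-number violation. The ATLAS variable $m_{\rm eff}$ includes leptons, so $x=1$ and $w\le0.202$. The last two rows of table 2 give 2.1 TeV nominally and 1.9 TeV robustly. The nominal value equals the highest benchmark limit reported in [14], but it does not assume a decay topology.

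## 5 Potential Loopholes

### 5.1 Efficiency

The theorem does not bound $\epsilon$. A cascade that systematically places jets on top of the leptons would spoil isolation and could evade table 2. Partons too soft to form jets must be left uncounted, which lowers $\bar x$. Our efficiency estimates refer to TeV-scale gluinos, so we make no new exclusion claim below 1 TeV, although (2) remains valid there.

### 5.2 Radiation and spin

We neglect spin correlations between the two gluinos. Higher orders enter only through $\sigma(\mu)$, which assumes similar corrections at equal transverse mass. This is a mild assumption near the limits. In the worked example, 90% of the sum comes from grid points within 10% of $M$. We take no credit for initial-state jets and subtract nothing for radiation lost from jet cones. These two effects have opposite signs.

### 5.3 Other final states

Dirac gluinos need not give same-sign leptons. Diluting the top decays reduces $B$ quadratically. Cascades with a large invisible energy fraction lie outside both classes. MET searches usually constrain them strongly, but their angular cuts are not controlled by our two moments.

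For all-hadronic decays, (2) holds and could be compared with the CMS limits at large $S_T$ and multiplicity [16]. We have no cascade-independent bound on the multiplicity requirement, so we claim no limit there. In particular, we have not closed the gap that EKSS found for hierarchical jet momenta.

## 6 Conclusions

The rate of gluino events above a scalar $p_T$ threshold has a floor set by the total cross section and two moments of the counted energy. The floor applies to every cascade, and it does not fall when the gluino is made lighter. For this cut, it settles the concern that an unexamined decay chain or mixture of modes might behave very differently from the benchmarks.

With our efficiency estimates, the general limit for top-rich, low-MET decays rises from about 1 TeV to 1.4–1.6 TeV. For visible decays with a prompt lepton it is 2.1 TeV. The MET and all-hadronic parts of the EKSS rule still rest on examples.

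A modest change to the searches would strengthen these results. A same-sign region with $H_T>1.6$ TeV, no upper cut on MET and no veto on a third lepton would recover events that we had to discard. It would also remove the MET estimate from $\epsilon$.

## Appendix A: Bounds on $h$ and $\rho$

Let $c_k=\binom{1/2}{k}^2$, so that $c_{k+1}=c_k(k-\frac12)^2/(k+1)^2$. Substituting (3) into the definition of $h$ gives
$$
h(b)=\frac\pi4\sum_{k\ge0}\frac{3(1-2k)}{2(k+1)}\,c_k\,b^k=\frac{3\pi}8-\frac{3\pi}{64}\,b-\dots
$$
All coefficients after the first are negative, and $h(1)=g(1)=1$. Thus $1\le h\le3\pi/8$, which gives $h^2/3\le0.463$.

Using $b^k\le b^2$ for $k\ge2$ and $h(1)=1$, we also obtain $h\ge1.178-0.1473\,b-0.031\,b^2$. Squaring this, and squaring the first four terms of (3), gives
$$
\tfrac13bh^2\ge0.4625\,b-0.1157\,b^2-0.0172\,b^3,
$$
$$
g^2\ge0.6168+0.3084\,b+0.0578\,b^2+0.0096\,b^3 .
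$$
Hence, for $0\le b\le1$,
$$
\rho\le0.0499-0.1042\,b+0.0579\,b^2+0.0076\,b^3\le0.05-0.038\,b .
$$

## Appendix B: Numerical Inputs and Efficiency Estimates

**Cross sections.** We use the following 13 TeV values [12], interpolated geometrically.

| $M$ (TeV) | 1.0 | 1.3 | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 1.9 | 2.0 | 2.1 | 2.2 | 2.3 | 2.4 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\sigma$ (fb) | 385 | 52.2 | 28.4 | 15.7 | 8.87 | 5.07 | 2.93 | 1.71 | 1.01 | 0.598 | 0.356 | 0.213 | 0.128 |

**The CMS-A limit.** SR59 and SR62 contain 2 and 0 events, with 2.24 and 1.35 expected [14]. Neglecting systematic uncertainties, the $CL_s$ condition on the signal yield $N$ is
$$
e^{-N}\,\frac{1+(N+3.6)+(N+3.6)^2/2}{1+3.6+3.6^2/2}=0.05,
$$
which gives $N=4.3$.

The cross sections, these two counts and the ATLAS results in table 1 are quoted from memory of the published tables. The region definitions and the CMS-B entries have been checked against [14,15].

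The remainder of this appendix consists of estimates, not bounds.

**Leptons from tops.** For a fast unpolarized top, the lepton's energy fraction has a flat density of about 2.1 below 0.22. At a typical top $p_T$ of 450 GeV, 12% of leptons then fall below 25 GeV, and another 16% fall below 60 GeV.

CMS quotes efficiencies of 45–70% for electrons and 70–90% for muons, with the plateau reached at 60 GeV [14]. Averaging gives $0.72\times0.80+0.16\times0.69\approx0.69$. We multiply by 0.94 for the trigger and allow a factor 0.9 for rapidity acceptance and overlaps with other jets. The result is 0.58 per lepton, or 0.34 per pair. Full top polarization changes the pair value by roughly 25%.

**MET.** For two independent neutrinos with rest-frame energy $E$, the mean squared MET is
$$
2\big[(\tfrac23+\tfrac43u^2)\,\overline{E^2}-u^2\bar E^2\big].
$$
Typical values are $\bar E\approx180$ GeV, $\overline{E^2}\approx(230\text{ GeV})^2$ and $u^2\approx\frac14$, giving an rms of 300 GeV. A two-dimensional Gaussian with this rms has probability 0.6 to lie between 50 and 300 GeV. The five-jet requirement costs little with six or more hard partons. For CMS-A we therefore take $\epsilon\approx0.34\times0.6\approx0.2$.

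**$b$ tags.** CMS quotes tagging efficiencies of 55–70% [14]. We use 0.5 per quark, including acceptance, so at least two of four are tagged with probability 0.69. For CMS-B this gives $\epsilon\approx0.34\times0.95\times0.69\approx0.2$, where 0.95 accounts for the lower MET cut.

**Prompt leptons.** The ATLAS trigger efficiency exceeds 0.93 [15]. Assuming 0.65 per hard lepton and 0.8 for the six-jet requirement gives $\epsilon\approx0.3$.
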